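\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\SU}{\mathcal{SU}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\free}{\mathrm{free}}

\title{Intermediate Jacobians and Chern Classes of Moduli Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Varieties and stacks are defined over $\C$, curves are smooth, projective and
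connected, and cohomology is taken in the classical topology. We write
$H_\free$ for an abelian group $H$ modulo its torsion. Polarizations and
intermediate Jacobians depend only on this quotient.

Let $X$ be a curve of genus $g\ge2$, let $L$ be a line bundle on $X$, and let
$n\ge2$. We denote by $\SU_X(n,L)$ the moduli space of semistable bundles of
rank $n$ and determinant $L$, and by $\SU^s_X(n,L)$ its stable locus. The
latter is smooth of dimension $(n^2-1)(g-1)$, but it is projective only when
$n$ and $\deg L$ are coprime. Arapura and Sastry \cite{AS} proved two theorems
about its mixed Hodge structure, and our purpose is to give a short proof of
both. The first concerns low degrees.

\begin{thm}\label{thm:one}
If $i<2(n-1)(g-1)-1$, then the mixed Hodge structure $H^i(\SU^s_X(n,L),\Q)$ is
pure of weight $i$, and its isomorphism class is the same for all line bundles
$L$, of all degrees.
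\end{thm}

This contains the range $n\ge4$, $i<2(n-1)g-(n-1)(n^2+3n+1)-7$ of \cite{AS}.
The proof identifies the Hodge structure, and so also gives:

\begin{cor}\label{cor:summands}
For such $i$, every simple summand of $H^i(\SU^s_X(n,L),\Q)$ occurs in a Tate
twist of a tensor power of $H^1(X,\Q)$.
\end{cor}

The principal theorem is the one on the third cohomology.

\begin{thm}\label{thm:two}
Assume that $g\ge3$ and $(n,g)\ne(2,3)$. Let $L$ have any degree, and put
$\cS=\SU_X^s(n,L)$. Then $H^3(\cS,\Z)$ is pure of type $\{(1,2),(2,1)\}$ and
has a natural principal polarization, for which
$$
J^2(\cS)=H^3(\cS,\C)/\bigl(F^2+H^3(\cS,\Z)\bigr)
$$
is isomorphic to $J(X)$ as a principally polarized abelian variety.
\end{thm}

As in \cite{AS}, ``natural'' means that every isomorphism between two varieties
$\cS$ of this kind preserves the polarizations. The theorem is stated there
under either of two hypotheses: (a) $n\ge4$ and
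$g>\frac3{n-1}+\frac{n^2+3n+3}2$; (b) $n$ divides $\deg L$, $g\ge3$ and
$(n,g)\ne(2,3)$. Both are covered. The Torelli theorem follows.

\begin{cor}
Let $(X,n,L)$ and $(X',n',L')$ be as in Theorem \ref{thm:two}. If
$\SU^s_X(n,L)\simeq\SU^s_{X'}(n',L')$ or $\SU_X(n,L)\simeq\SU_{X'}(n',L')$,
then $X\simeq X'$.
\end{cor}

\begin{proof}
In genus at least three the smooth points of the moduli space are exactly the
stable ones \cite{NR1}, so the second hypothesis implies the first. The first
gives $J(X)\simeq J(X')$ with their polarizations, and the classical Torelli
theorem applies.
\end{proof}

For coprime rank and degree, Theorem \ref{thm:two} goes back to Mumford and
Newstead \cite{MN}, Tyurin \cite{Ty}, and Narasimhan and Ramanan \cite{NR2}.
Arapura and Sastry compute the Hodge structures by reducing to that case
through a Hecke correspondence. Dhillon \cite{Dh} showed that the rational
Hodge structures in low degrees can be obtained directly from the moduli stack;
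a topological comparison of the same kind had been made by Daskalopoulos and
Uhlenbeck \cite{DU}. Our proof of Theorem \ref{thm:one} is their method,
combined with the computation of Atiyah and Bott \cite{AB}. Mu\~noz \cite{Mu}
used moduli of pairs to compute the polarized Hodge structure $H^3$ in a range
that contains ours and includes most cases of genus two. There are also proofs
of the Torelli corollary through the Hitchin map or the singular locus
\cite{KP,BH,BGM,GGL}, which do not pass through $H^3$.

What is new here is the treatment of the polarization. In \cite[\S\S6, 8]{AS},
whose construction is followed in \cite[\S6]{Mu}, one embeds the moduli space
using the Drezet--Narasimhan theorem on its Picard group. One then restricts to
a linear section by a Lefschetz theorem for open varieties and applies the
Hodge--Riemann relations. Finally one lets $X$ vary in moduli and identifies
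the resulting form by monodromy. We replace all of this by a Riemann--Roch
computation on the given curve: the intersection form of $X$ is visible in the
quadratic terms of the Chern character of the tangent bundle of $\cS$. Neither
the coprime case nor the projective moduli space enters the proofs of the two
theorems. In rank two and odd degree this Chern character was computed by
Newstead \cite{Ne}; its use to recover the polarization appears to be new. For
two pairs $(n,g)$ we also need the first of Mumford's relations
\cite[\S9]{AB}, in the form given to them by Earl and Kirwan \cite{EK}.

\section{The Main Steps}

From now on $X$, $n$ and $L$ are fixed, $d=\deg L$, and $\cS=\SU^s_X(n,L)$. The
proofs are completed in \S\ref{s:main}, along the following lines.

\begin{step}
The rational cohomology of the stack of all bundles with determinant $L$ is a
free graded commutative algebra. Its odd generators form copies
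$V_2,\dots,V_n$ of $H_1(X,\Q)$, with $V_r$ in degree $2r-1$. The non-stable
bundles have large codimension, so this algebra agrees with $H^*(\cS,\Q)$ in
low degrees (\S\ref{s:stack}). This gives Theorem \ref{thm:one} and an
isomorphism $H^1(X,\Z)(-1)\simeq H^3(\cS,\Z)_\free$. We \emph{define} the
polarization by transport from $X$. Only its naturality remains to be proved.
\end{step}

\begin{step}
Suppose that $n\le3$ and $g$ is large. Then $\Lambda^2H^3$ embeds in
$H^6/(H^2\cdot H^4)$, and in this quotient $\ch_3(T_\cS)$ is a nonzero multiple
of the intersection form of $X$. Naturality is then evident. For $n\ge4$ the
class $\ch_3(T_\cS)$ also involves a new generator, so we use
$\ch_{N-1}(T_\cS)$ with $N$ even and greater than $n$. Its quadratic part pairs
$V_r$ with $V_{N-r}$ by the intersection form (\S\ref{s:chern}). Two successive
even values of $N$ tie $V_2,V_4,\dots$ together, and so pair $V_2$ with itself.
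\end{step}

\begin{step}
For $(n,g)=(2,4)$ and $(4,3)$, one of the required classes can lie just outside
the range of Step 1. The first relation in $H^*(\cS,\Q)$ then takes its place
(\S\ref{s:relation}).
\end{step}

\section{The Moduli Stack}\label{s:stack}

Let $\cB$ be the stack of rank $n$ bundles $E$ on $X$ equipped with an
isomorphism $\det E\simeq L$. It is smooth of dimension $(n^2-1)(g-1)$. It is
exhausted by open substacks that are quotients of smooth varieties by general
linear groups, with complements of arbitrarily large codimension. In any
bounded range of degrees we may replace $\cB$ by one of these. Cycle classes,
Chern classes and Grothendieck--Riemann--Roch are understood in this sense.

\subsection{Universal classes}
Let $\cE$ be the universal bundle on $X\times\cB$. We write $\pi$ for any
projection with fibre $X$. Let $\eta\in H^2(X,\Z)$ be the class of a point, and
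let $e_1,\dots,e_{2g}$ be a symplectic basis of $H^1(X,\Z)$. Thus
$e_ie_j=\Omega_{ij}\eta$, where $\Omega$ is the standard symplectic matrix.

Let $c_r$ and $\ch_r$ denote the rational Chern classes and Chern character of
the formal twist $\cE\otimes L^{-1/n}$, obtained by subtracting $d\eta/n$ from
each Chern root of $\cE$. Then $c_1=0$. Since $\eta^2=0$, the class $c_2$ is
the integral class $c_2(\cE)$. For $2\le r\le n$ write
$$
c_r=1\otimes a_r+\beta_r+\eta\otimes f_r,\qquad
\beta_r=\sum_{j=1}^{2g}e_j\otimes b_{r,j}.
$$
The classes $a_r$, $b_{r,j}$, $f_r$ lie in $A=H^*(\cB,\Q)$ and have degrees
$2r$, $2r-1$, $2r-2$.

We use the standard description of the homotopy type of $\cB$
(\cite[\S\S2, 7, 9]{AB}; see also \cite{Te}): \emph{it is that of the space
$\Gamma$ of lifts to $BU(n)$ of a classifying map $X\to BU(1)$ of $L$, and
$\cE$ is classified by evaluation.} This expresses the fact that the
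holomorphic structures on a fixed $C^\infty$ bundle form an affine space. The
following consequence is due to Atiyah and Bott. We recall the argument because
we need it with fixed determinant and, in degree three, over $\Z$.

\begin{prop}\label{prop:AB}
The stack $\cB$ is simply connected, and $A$ is the free graded commutative
algebra on the classes $a_r,b_{r,j},f_r$. The classes $b_{2,j}$ form a basis of
$H^3(\cB,\Z)_\free$.
\end{prop}

\begin{proof}
The space $\Gamma$ consists of the sections of a fibration over $X$ with fibre
$F=BSU(n)$. Restriction to the skeleta of $X$ presents it as a tower of
fibrations with successive fibres $F$, a product of $2g$ loop spaces of $F$,
and the double loop space of $F$. Since $F$ is $3$-connected, $\Gamma$ is
simply connected.

The map $(c_2,\dots,c_n)\colon F\to\prod_rK(\Q,2r)$ is a rational equivalence.
By the five lemma applied to the towers, so is
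$\Gamma\to\prod_r\Map(X,K(\Q,2r))$. For $R=\Z$ or $\Q$, Thom's theorem
\cite[\S2]{AB} gives
$$
\Map(X,K(R,2r))\simeq K(R,2r)\times K(R^{2g},2r-1)\times K(R,2r-2),
$$
and the fundamental classes of the factors are the K\"unneth components of the
evaluation class. This proves the assertion about $A$.

The map $c_2\colon F\to K(\Z,4)$ is bijective on $\pi_i$ for $i\le4$ and
surjective on $\pi_5$. Hence $\Gamma\to\Map(X,K(\Z,4))$ is bijective on $\pi_i$
for $i\le2$ and surjective on $\pi_3$. By Whitehead's theorem it is surjective
on $H_3$. In other words $(b_{2,j})\colon H_3(\cB,\Z)\to\Z^{2g}$ is onto. Its
kernel is torsion because the $b_{2,j}$ span $A^3$, and the last assertion
follows.
\end{proof}

\subsection{The stable locus}
Let $\cB^s\subset\cB$ be the open substack of stable bundles and $Z$ its
complement. The map $\cB^s\to\cS$ is a $\mu_n$-gerbe, so it is an isomorphism
on rational cohomology. We obtain a restriction homomorphism
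$A\to H^*(\cS,\Q)$, whose kernel we call $I$.

Let $\cP_{k,e}$ be the stack of extensions $0\to E_1\to E\to E_2\to0$ of
bundles with $E\in\cB$ and $E_1$ of rank $k$ and degree $e$. Its dimension is
$$
k^2(g-1)+\bigl((n-k)^2-1\bigr)(g-1)-\chi(E_2^*\otimes E_1).
$$
By Riemann--Roch,
\begin{equation}\label{eq:codim}
\dim\cB-\dim\cP_{k,e}=k(n-k)(g-1)+ne-kd.
\end{equation}
The images of the $\cP_{k,e}$ with $0<k<n$ and $ne\ge kd$ cover $Z$. Let
$\kappa$ be the least value of \eqref{eq:codim} for these $(k,e)$. Then
$$
\operatorname{codim}Z\ge\kappa\ge(n-1)(g-1).
$$

\begin{prop}\label{prop:stable}
\begin{enumerate}
\item[(a)] The map $A^i\to H^i(\cS,\Q)$ is bijective for $i\le2\kappa-2$. The
space $I^{2\kappa}$ is spanned by the classes of the components of $Z$ of
codimension $\kappa$.
\item[(b)] If $\kappa\ge3$, the $b_{2,j}$ restrict to a basis of
$H^3(\cS,\Z)_\free$.
\end{enumerate}
\end{prop}

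\begin{proof}
Since $\cB$ is smooth, $H^i_Z(\cB)$ vanishes for $i<2\kappa$, with any constant
coefficients, and $H^{2\kappa}_Z(\cB)$ is generated by the components of
codimension $\kappa$. This gives (a).

For (b), it also gives $H^3(\cB^s,\Z)=H^3(\cB,\Z)$ and
$H^1(\cB^s,\Z/n)=H^1(\cB,\Z/n)=0$. The fibres of $\cB^s\to\cS$ are connected,
so $H^1(\cS,\Z/n)=0$. The groups $H^q(B\mu_n,\Z)$ are $\Z,0,\Z/n,0$ for
$q=0,1,2,3$. Thus $H^3(\cS,\Z)$ is the only nonzero term of total degree three
in the Leray spectral sequence, and it maps onto $H^3(\cB^s,\Z)$. The kernel is
torsion, since the map is rationally bijective.
\end{proof}

\section{Chern Classes of the Tangent Bundle}\label{s:chern}

\subsection{Quadratic parts}\label{ss:quad}
Call an element of $A$ \emph{decomposable} if it is a sum of products of two
elements of positive degree. Let $V_r$ be $A^{2r-1}$ modulo decomposables; it
has the basis $b_{r,j}$. Put $V=V_2\oplus\dots\oplus V_n$. Setting to zero the
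$a_r$, the $f_r$, and all products of three generators defines a homomorphism
$$
q\colon A\longrightarrow\bar A=\Q\oplus V\oplus\Lambda^2V.
$$
For $x,y$ of positive degree, $q(xy)$ is the wedge product of their classes in
$V$ if both degrees are odd, and is zero otherwise. Therefore \emph{on
decomposable elements, $q$ does not depend on the choice of generators.}

Below, $r$ and $s$ range over $2,\dots,n$. Define
\begin{equation}\label{eq:theta}
\theta_{rs}=\theta_{sr}=q\bigl(\pi_*(\beta_r\beta_s)\bigr)
=-\sum_{i,j}\Omega_{ij}\,b_{r,i}\wedge b_{s,j}\in\Lambda^2V.
\end{equation}
Put $\beta=\sum_r\beta_r$, and $\beta_k=0$ for $k=1$ or $k>n$. In
$H^*(X)\otimes\bar A$ the total Chern class $1+c_2+\dots+c_n$ becomes
$1+\beta$, and $\beta^3=0$. Its logarithm is $\beta-\beta^2/2$, so Newton's
identities read
\begin{equation}\label{eq:newton}
(-1)^{k-1}(k-1)!\,\ch_k=\beta_k-\frac12\sum_{r+s=k}\beta_r\beta_s
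\quad\text{in }H^*(X)\otimes\bar A\qquad(k\ge1).
\end{equation}

\subsection{The Riemann--Roch computation}

\begin{prop}\label{prop:tangent}
Let $N>n$ be even. The class $\tau_N=\pi_*\ch_N(\End\cE)\in A^{2N-2}$ is
decomposable and restricts to $-\ch_{N-1}(T_\cS)$. Moreover
$$
q(\tau_N)=\sum_{r+s=N}
\left(\frac n{(N-1)!}+\frac{(-1)^r}{(r-1)!\,(s-1)!}\right)\theta_{rs},
$$
and none of these coefficients is zero.
\end{prop}

\begin{proof}
The bundle $\End_0\cE$ of traceless endomorphisms descends to $X\times\cS$.
There $\pi_*\End_0\cE=0$ and $R^1\pi_*\End_0\cE=T_\cS$. By
Grothendieck--Riemann--Roch,
$$
\ch(T_\cS)=-\pi_*\bigl((\ch(\End\cE)-1)(1-(g-1)\eta)\bigr).
$$
As $\End\cE$ is self-dual, $\ch_{N-1}(\End\cE)=0$. Hence $\tau_N$ restricts to
$-\ch_{N-1}(T_\cS)$.

Since $N>n$, the class $\ch_N(\End\cE)$ is a polynomial in $c_2,\dots,c_n$
without constant or linear term, so $\tau_N$ is decomposable. From
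$\End\cE=\cE\otimes\cE^*$ we get
$$
\ch_N(\End\cE)=2n\ch_N+\sum_{k=2}^{N-2}(-1)^k\ch_k\ch_{N-k}.
$$
Substitute \eqref{eq:newton}. As $\beta_N=0$ and products of three $\beta$'s
vanish, we obtain the formula. The coefficients are nonzero because
$$
\frac{(N-1)!}{(r-1)!\,(s-1)!}=(N-1)\binom{N-2}{r-1}\ge2n.\qedhere
$$
\end{proof}

\section{The First Relation in Low Genus}\label{s:relation}

Assume that $g\ge3$ and $(n,g)\ne(2,3)$. Then
\begin{equation}\label{eq:range}
\kappa\ge(n-1)(g-1)\ge n+1.
\end{equation}
Let $m$ be the largest even integer with $m\le n$. We shall want to use
$\tau_N$ for $N=m+2$ and, when $n\ge4$, also for $N=m+4$. Its degree is in the
range of Proposition \ref{prop:stable}(a) if $N\le\kappa$. These values of $N$
are at most $(n-1)(g-1)$ unless $(n,g)=(2,4)$ or $(4,3)$. For those two pairs,
\eqref{eq:codim} shows that $N\le\kappa$ fails only in the following cases,
which we call \emph{exceptional}:
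$$
\begin{array}{c|ccc}
(n,g)&(2,4)&(4,3)&(4,3)\\ \hline
d\bmod n&0&0&\pm1\\
\kappa&3&6&7
\end{array}
$$
The generators of $A$ have degree at most $2n$, so all elements of
$A^{2\kappa}$ are decomposable.

\begin{prop}\label{prop:relation}
In the exceptional cases, $q(I^{2\kappa})$ is the line spanned by the nonzero
element $\sum_{r+s=\kappa+1}\theta_{rs}$.
\end{prop}

\begin{proof}
Twisting by a line bundle on $X$ preserves $c_r$, and dualizing multiplies it
by $(-1)^r$. Neither affects the assertion, so we may take $d=0$ or $-1$. Then
$\kappa=(n-1)(g-1)-d$.

Let $J=\operatorname{Pic}^0X$, and let $P$ be a Poincar\'e bundle normalized at
a point of $X$. Recall \cite[VIII.2]{ACGH} that
$\xi=c_1(P)=\sum_je_j\otimes t_j$ for a basis $t_j$ of $H^1(J)$, and that
$-\frac12\pi_*\xi^2$ is the theta class $\Theta$. On $\cB\times J$ put
$K=R\pi_*(\cE\otimes P)$, and define
$$
\rho=\int_Jc_{\kappa+g}(-K)\in A^{2\kappa}.
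$$

We first compute $q(\rho)$, working with coefficients in $\bar A$. Since $\eta$
annihilates $\beta_r$ and $\xi$, Grothendieck--Riemann--Roch gives
$$
\ch_k(K)=\pi_*\bigl(\ch_{k+1}+\xi\ch_k+\tfrac12\xi^2\ch_{k-1}\bigr)
\qquad(k\ge1),
$$
where the last term vanishes unless $k=1$. By \eqref{eq:newton},
\begin{align*}
\log c(-K)&=\sum_{k\ge1}(-1)^k(k-1)!\,\ch_k(K)\\
&=-\pi_*\Bigl(\frac n2\xi^2+\beta\xi\Bigr)
 -\frac12\sum_{r,s}\frac{\theta_{rs}}{r+s-1}\\
&=-\frac n2\,\pi_*\Bigl(\bigl(\xi+\tfrac1n\beta\bigr)^2\Bigr)
 +\frac12\sum_{r,s}\Bigl(\frac1n-\frac1{r+s-1}\Bigr)\theta_{rs}.
\end{align*}
Integration over $J$ extracts the top coefficient of a polynomial in the
anticommuting variables $t_j$. It is unchanged when the $t_j$ are translated by
odd elements of $\bar A$. So the exponential of the first term in the last line
has integral $\int_Je^{n\Theta}=n^g$. Using \eqref{eq:range}, we find
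\begin{equation}\label{eq:rho}
q(\rho)=\frac{n^g}2\Bigl(\frac1n-\frac1\kappa\Bigr)
\sum_{r+s=\kappa+1}\theta_{rs}\ne0.
\end{equation}

Let $Z_1\subset Z$ be the closed locus of bundles $E$ with
$H^0(E\otimes\ell)\ne0$ for some $\ell\in J$. Away from $Z_1\times J$, the
class $-K$ is that of a vector bundle of rank $n(g-1)-d=\kappa+g-1$. Hence
$\rho$ vanishes off $Z_1$, and is a combination of the classes of the
components of $Z_1$ of codimension $\kappa$. Now $Z_1$ is the union of the
images of the $\cP_{1,e}$ with $e\ge0$, and by \eqref{eq:codim} only $e=0$ can
contribute such a component. The stack $\cP_{1,0}$ is irreducible, being a
vector bundle stack over the irreducible stack of quotients $E_2$. Since
$\rho\ne0$, the closure of its image is a component of codimension $\kappa$,
whose class is a nonzero multiple of $\rho$.

By \eqref{eq:codim}, the only other possible component of $Z$ of codimension
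$\kappa$ comes from $\cP_{3,0}$, when $n=4$ and $d=0$. Dualizing identifies it
with the component just treated, for $L^{-1}$. The result now follows from
\eqref{eq:rho} and Proposition \ref{prop:stable}(a).
\end{proof}

\section{Proofs of the Main Theorems}\label{s:main}

\subsection{Low degrees}

\begin{proof}[Proof of Theorem \ref{thm:one} and Corollary \ref{cor:summands}]
The group $\mu_n$ acts trivially on $\cE^{\otimes n}$, which therefore descends
to an algebraic vector bundle on $X\times\cS$. Its Chern character is
$\ch(\cE)^n$. Taking the $n$th root expresses each $c_r$ as a rational
polynomial in $\eta$ and the Chern classes of this bundle. Chern classes of
algebraic bundles are Hodge classes, and the K\"unneth isomorphism and cup
product are morphisms of mixed Hodge structures \cite[8.2, 9.1]{De}. So slant
product with $c_r$ gives morphisms
\begin{equation}\label{eq:slant}
H_k(X,\Q)(-r)\longrightarrow H^{2r-k}(\cS,\Q),\qquad k=0,1,2.
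\end{equation}

By Proposition \ref{prop:AB}, $A$ is the free graded commutative algebra on the
spaces $H_k(X,\Q)(-r)$, placed in degree $2r-k$. This gives $A^i$ a pure Hodge
structure of weight $i$ that depends only on $X$ and $n$, and
$A^i\to H^i(\cS,\Q)$ is a morphism of mixed Hodge structures. For
$i\le2(n-1)(g-1)-2$ it is bijective by Proposition \ref{prop:stable}(a), hence
an isomorphism. Finally, $A^i$ is a summand of a sum of Tate twists of tensor
powers of $H^1(X,\Q)$. These are polarizable, hence semisimple, and the
corollary follows.
\end{proof}

\subsection{The intermediate Jacobian}

\begin{proof}[Proof of Theorem \ref{thm:two}]
We have $\kappa\ge3$ by \eqref{eq:range}. Proposition \ref{prop:stable}(b),
\eqref{eq:slant} and Poincar\'e duality on $X$ give isomorphisms of integral
Hodge structures
$$
H^1(X,\Z)(-1)\simeq H_1(X,\Z)(-2)\simeq H^3(\cS,\Z)_\free.
$$
Give $H^3(\cS,\Z)$ the polarization that corresponds to the canonical one on
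$H^1(X,\Z)$. Up to a fixed sign convention, its matrix in the basis $b_{2,j}$
is $\Omega$. Everything except naturality is now proved.

Let $\varphi\colon\cS\to\cS'=\SU^s_{X'}(n',L')$ be an isomorphism, and mark the
objects attached to $\cS'$ with a prime. The third Betti numbers give $g=g'$,
and the dimensions then give $n=n'$.

The algebras $A$ and $A'$ are free on generators of degree at most $2n$. In
these degrees both restriction maps are bijective, by \eqref{eq:range}.
Therefore $\varphi^*$ lifts uniquely to a homomorphism of graded algebras
$\Phi\colon A'\to A$. The lift of $(\varphi^{-1})^*$ is inverse to it, and
$\Phi(I')=I$. Let $G_r$ be the matrix of the induced isomorphism
$V_r'\to V_r$ in our bases. In particular $G_2$ is the matrix of $\varphi^*$
on $H^3$.

Write $r\sim s$ if $G_r\Omega\,G_s^{t}$ is a scalar multiple of $\Omega$. By
\eqref{eq:theta}, this says that the induced map $\Lambda^2V'\to\Lambda^2V$
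takes $\theta'_{rs}$ to a multiple of $\theta_{rs}$. The relation is symmetric.
As all the matrices are invertible,
\begin{equation}\label{eq:link}
r_1\sim s\ \text{ and }\ r_2\sim s\quad\Longrightarrow\quad
G_{r_1}\text{ and }G_{r_2}\text{ are proportional}.
\end{equation}
We claim that $2\sim2$.

Let $N$ be even with $n<N\le\kappa$. Since $\varphi^*T_{\cS'}\simeq T_\cS$, the
classes $\Phi(\tau_N')$ and $\tau_N$ have the same restriction to $\cS$. They
are therefore equal, by Proposition \ref{prop:stable}(a). By \S\ref{ss:quad},
the map $\Lambda^2V'\to\Lambda^2V$ takes $q(\tau'_N)$ to $q(\tau_N)$. It also
respects the decomposition into the summands $V_r\wedge V_s$. So Proposition
\ref{prop:tangent} gives
\begin{equation}\label{eq:pairs}
r\sim s\quad\text{whenever $r+s$ is even and }n<r+s\le\kappa.
\end{equation}

Suppose that one of the two spaces is not exceptional. Replacing $\varphi$ by
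its inverse if necessary, we may assume that it is $\cS$. For even $r$ with
$2\le r\le m-2$, \eqref{eq:pairs} gives
$$
r\sim m+2-r\qquad\text{and}\qquad r+2\sim m+2-r.
$$
By \eqref{eq:link}, the matrices $G_2,G_4,\dots,G_m$ are all proportional. We
also have $2\sim m$ by \eqref{eq:pairs}, and so $2\sim2$.

Suppose that both spaces are exceptional. By Propositions \ref{prop:stable}(a)
and \ref{prop:relation}, $2\kappa$ is the least even degree in which $I$ is
nonzero. Hence $\kappa=\kappa'$, and Proposition \ref{prop:relation} gives
$r\sim s$ for $r+s=\kappa+1$. When $\kappa=3$ this is the claim. When $n=4$ it
gives $3\sim4$ or $4\sim4$, while \eqref{eq:pairs} gives $2\sim4$ and $3\sim3$.
In the first case $G_2$ is proportional to $G_3$, and in the second to $G_4$.
Either way $2\sim2$, and the claim is proved.

Thus $G_2\Omega\,G_2^t=\lambda\Omega$ for some $\lambda\in\Q^*$, or
equivalently $G_2^t\Omega\,G_2=\lambda\Omega$. Since $G_2\in GL_{2g}(\Z)$, we
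have $\lambda=\pm1$. The map $\varphi^*$ is an isomorphism of Hodge structures,
and the negative of a polarization is not a polarization. Hence $\lambda=1$.
\end{proof}

\begin{rem}
The Hodge structure was needed in the proof of naturality only to fix the last
sign. The same argument shows that any diffeomorphism $\cS\to\cS'$ that
preserves rational Chern classes preserves the polarizing form on $H^3$ up to
sign.
\end{rem}

\end{document}
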